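\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb,xspace}
\usepackage{hyperref,fullpage}

\def\R{\mathbb{R}}
\def\gnd{\ensuremath{\mathsf{GND}}\xspace}
\def\opt{\ensuremath{\mathsf{OPT}}\xspace}
\def\alg{\ensuremath{\mathsf{ALG}}\xspace}
\def\cP{\mathcal{P}}
\def\e{\mathsf{e}}

\newtheorem{theorem}{Theorem}

\title{Greedy Suffices for Online Generalized Network Design\\ Under (Dis)Economies of Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online generalized network design, each arriving request must be served by a set of resources, and a resource $e$ carrying load $x>0$ costs $\sigma_e+\xi_e x^{\alpha_e}$. Nagarajan and Wang gave a deterministic $O(q\tau+(\e\alpha\tau)^\alpha)$-competitive algorithm, where $q=\max_e(\sigma_e/\xi_e)^{1/\alpha_e}$, $\alpha=\max_e\alpha_e$, and $\tau$ is the approximation ratio available for a single request. We give a self-contained half-page proof of this theorem, by showing that the plain greedy algorithm on the true, non-convex costs achieves the bound. The proof needs no duality. It also avoids the reduction to power functions and the reweighting of the objective, on which both the original proof and its recent simplification by Li, Li and Nagarajan rely. A short variation improves the ratio to $q+(\alpha/\ln 2)^\alpha$ when $\tau=1$, which matches the known deterministic lower bounds up to an absolute constant.
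\end{abstract}

\section{Introduction}
The energy used by a router or a link has two components: a fixed amount for being switched on, and an amount that grows with the traffic it carries. A standard model~\cite{AAZZ12} charges a resource $e$ with load $x$ the cost
\begin{equation}\label{eq:cost}
f_e(x)=\begin{cases}0&\text{if }x=0,\\ \sigma_e+\xi_e\cdot x^{\alpha_e}&\text{if }x>0.\end{cases}
\end{equation}
The start-up term rewards sharing a resource, while the power term penalizes it. For this reason $f_e$ is said to have \emph{(dis)economies of scale}. In general it is neither convex nor concave.

Emek, Kutten, Lavi and Shi~\cite{EKLS20} introduced \emph{generalized network design} (\gnd) as a common framework for routing and connectivity problems under these costs. They obtained an approximation ratio that depends only on the cost parameters and on how well a single request can be served. Nagarajan and Wang~\cite{NW20} showed that such a ratio is achievable online. Recently, Li, Li and Nagarajan~\cite{LLN26} replaced the primal-dual part of that proof by an elementary argument. Both online results first pass to a convex substitute for $f_e$, and then design a reweighted greedy rule for the substitute.

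In this paper we show that neither step is needed. It is enough to serve each request as cheaply as one can under the costs~\eqref{eq:cost} themselves.

\subsection{Problem Definition}
An instance of \gnd consists of a finite set $E$ of resources and a sequence of $N$ requests. Resource $e$ has a cost function~\eqref{eq:cost} with $\sigma_e\ge0$, $\xi_e>0$ and $\alpha_e\ge1$.\footnote{Assuming $\xi_e>0$ loses nothing. A resource with $\xi_e=\sigma_e=0$ is free and can be ignored, and one with $\xi_e=0<\sigma_e$ makes the parameter $q$ infinite.} Request $i\in[N]$ specifies:
\begin{itemize}
\item a nonempty family $\cP_i\subseteq 2^E$ of \emph{replies}, possibly given implicitly, and
\item a \emph{weight} $w_{i,e}\ge1$ for every $e\in E$.
\end{itemize}
An online algorithm must commit to a reply $p_i\in\cP_i$ before it sees request $i+1$. The load of $e$ is $\ell_e=\sum_{i:e\in p_i}w_{i,e}$, and the cost of the solution is $\sum_e f_e(\ell_e)$. We write \alg for the algorithm's cost and \opt for the minimum cost of any solution. The algorithm is $c$-competitive if $\alg\le c\cdot\opt$ on every instance. Following~\cite{NW20}, we set
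\[
q_e:=(\sigma_e/\xi_e)^{1/\alpha_e},\qquad q:=\max_{e\in E}q_e,\qquad \alpha:=\max_{e\in E}\alpha_e,
\]
and write $\e$ for Euler's number.

\paragraph{Min-cost Oracle} Replies are accessed through a polynomial time oracle with approximation ratio $\tau\ge1$. Given a request $i$ and prices $d_e\ge0$, it returns a reply in $\cP_i$ whose total price is at most $\tau\cdot\min_{p\in\cP_i}\sum_{e\in p}d_e$. For example, when the replies are the $s_i$--$t_i$ paths of a graph, a shortest path computation gives $\tau=1$.

\subsection{Our Results and Techniques}
The \emph{greedy algorithm} prices each resource at its marginal cost for the current request, and takes the reply returned by the oracle.

\begin{theorem}\label{thm:main}
With a $\tau$-approximate min-cost oracle, the greedy algorithm is $\bigl(6q\tau+5(2\alpha\tau)^\alpha\bigr)$-competitive for \gnd.
\end{theorem}

The algorithm is deterministic and has no parameters. For each request it evaluates $O(|E|)$ costs and calls the oracle once. Since $2<\e$, Theorem~\ref{thm:main} implies the main theorem of Nagarajan and Wang~\cite[Theorem~1]{NW20}, namely the ratio $O(q\tau+(\e\alpha\tau)^\alpha)$ with an absolute hidden constant, in the same running time.

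The delicate feature of this bound is that its two terms are added. In~\cite{NW20,LLN26}, each resource is split into a linear resource and a power resource, the resulting convex instance is solved online, and a factor $q$ is lost in converting the algorithm's cost back. Done directly, this \emph{multiplies} the ratio for convex costs by $q$. Both papers therefore give the linear resources extra weight in the algorithm, and prove a refined guarantee that treats them separately.

We bound the algorithm's cost by the prices that the optimal replies would have paid. At worst, every optimal request on $e$ pays the start-up cost again. If $O_e$ is the optimal load of $e$, these payments total at most $\sigma_eO_e\le q\cdot f_e(O_e)$. This quantity does not involve the algorithm's loads. So start-up costs simply add one term to the classical greedy analysis for power costs, and no product of ratios ever arises. The whole proof consists of a telescoping sum, a bound on a derivative, and two uses of $\max\{u,v\}\le u+v$.

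Our second result is not needed for the first. It shows that discounting all start-up costs by one common factor sharpens the constants.

\begin{theorem}\label{thm:sharp}
With a $\tau$-approximate min-cost oracle, \gnd has a deterministic polynomial time online algorithm with competitive ratio $q\tau+r^\alpha$, where
\[
r:=\frac{1}{(1+1/\tau)^{1/\alpha}-1}\le\frac{\alpha}{\ln(1+1/\tau)}.
\]
\end{theorem}

For $\tau=1$ this ratio is at most $q+(\alpha/\ln2)^\alpha$. It is within an absolute constant of the lower bounds $\Omega(q)$~\cite{NW20} and $\Omega((\alpha/\ln2)^\alpha)$~\cite{Car08} for deterministic algorithms, taken together.

\subsection{Related Work}
Routing under the costs~\eqref{eq:cost} was first studied in~\cite{AAZZ12}, where the parameter $q$ already appears. For undirected routing with cost functions that agree up to scaling, polylogarithmic ratios are known offline~\cite{AAZ16} and online~\cite{AIK20}. The offline \gnd algorithm of~\cite{EKLS20} runs best-response dynamics in a cost-sharing game, and handles start-up costs within Roughgarden's smoothness framework~\cite{Rou15}. The online analysis in~\cite{NW20} uses dual fitting for a convex relaxation, building on~\cite{GKP12}.

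The closest work to ours, and the simplest earlier proof that we know, is~\cite{LLN26}. That paper shows that greedy is $r^\alpha$-competitive when all $\sigma_e=0$. For start-up costs it analyzes a second greedy algorithm, with an exponent-dependent multiplier on each resource, and applies the reduction of~\cite{NW20}. The stated ratio, for $q\ge1$, is $2\max\{\kappa q,\kappa^\alpha\}$ with $\kappa=\alpha/\ln(1+1/\tau)\ge\alpha\tau$. Another setting of the free parameter in that argument recovers the bound of~\cite{NW20}. Theorem~\ref{thm:sharp} removes the factor $\alpha$ from the first term without weakening the second.

Our treatment of the power term is standard. Comparing each greedy step with the optimal choice and bounding the increment by a derivative goes back to Awerbuch et al.~\cite{AAG95}. Resource-by-resource versions of this argument are used for one-round walks in congestion games~\cite{KST19,BV22}. The two convexity estimates in \S\ref{sec:sharp} appear in~\cite{LLN26}, which extends the analysis of Caragiannis~\cite{Car08}. Inequality~\eqref{eq:startup} below compares a load with $q_e$, as does the proof of~\cite[Lemma~1]{NW20}. Our contribution is the observation that this comparison is needed only at the optimal loads, so that greedy can be analyzed on the original costs. All the inequalities we use are proved below.

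\subsection{Paper Outline}
We prove Theorem~\ref{thm:main} in \S\ref{sec:greedy} and Theorem~\ref{thm:sharp} in \S\ref{sec:sharp}.

\section{Greedy Online Algorithm}\label{sec:greedy}
When request $i$ arrives, let $\ell_e$ be the current load of resource $e$. The algorithm takes $p_i$ to be the oracle's reply under the non-negative prices
\[
d_{i,e}:=f_e(\ell_e+w_{i,e})-f_e(\ell_e),\qquad e\in E.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an optimal solution $p_1^*,\dots,p_N^*$. Let $A_e$ and $O_e$ be the final loads of $e$ in the greedy and the optimal solution. The prices that greedy pays telescope to its cost, so the guarantee of the oracle gives
\begin{equation}\label{eq:greedy}
\alg=\sum_{i}\sum_{e\in p_i}d_{i,e}\le\tau\sum_{i}\sum_{e\in p_i^*}d_{i,e}=\tau\sum_{e:\,O_e>0}D_e,
\qquad\text{where } D_e:=\sum_{i:\,e\in p_i^*}d_{i,e}.
\end{equation}

Fix $e$ with $O_e>0$, and consider a request $i$ with $e\in p_i^*$. The start-up part of $d_{i,e}$ is at most $\sigma_e\le w_{i,e}\sigma_e$. Since $\ell_e+w_{i,e}\le A_e+O_e$, the mean value theorem bounds the power part by $w_{i,e}\cdot\alpha\xi_e(A_e+O_e)^{\alpha_e-1}$. The weights of these requests add up to $O_e$, so
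\begin{equation}\label{eq:De}
D_e\le\sigma_eO_e+\alpha\xi_eO_e(A_e+O_e)^{\alpha_e-1}.
\end{equation}
For the first term, $\sigma_e=\xi_eq_e^{\alpha_e}$ gives
\begin{equation}\label{eq:startup}
\sigma_eO_e\le q_e\cdot\xi_e\max\{q_e,O_e\}^{\alpha_e}\le q_e\bigl(\sigma_e+\xi_eO_e^{\alpha_e}\bigr)\le q\cdot f_e(O_e).
\end{equation}
For the second term, let $M:=\max\{A_e,\,2\alpha\tau O_e\}$. Then $\tau\alpha O_e\le M/2$ and $A_e+O_e\le(1+\frac1{2\alpha})M$. As $(1+\frac1{2\alpha})^{\alpha_e-1}\le\sqrt{\e}<\frac53$, we get
\begin{equation}\label{eq:power}
\tau\cdot\alpha\xi_eO_e(A_e+O_e)^{\alpha_e-1}\le\tfrac56\,\xi_eM^{\alpha_e}\le\tfrac56\bigl(f_e(A_e)+(2\alpha\tau)^\alpha f_e(O_e)\bigr).
\end{equation}
Substituting \eqref{eq:De}--\eqref{eq:power} into \eqref{eq:greedy},
\[
\alg\le q\tau\cdot\opt+\tfrac56\,\alg+\tfrac56\,(2\alpha\tau)^\alpha\cdot\opt,
\]
that is, $\alg\le\bigl(6q\tau+5(2\alpha\tau)^\alpha\bigr)\cdot\opt$.
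\end{proof}

\paragraph{REP cost functions} The same proof covers \emph{real exponent polynomials}, where $f_e(x)=\sigma_e+\sum_j\xi_{e,j}x^{\alpha_{e,j}}$ for $x>0$, with $\xi_{e,j}>0$ and $1\le\alpha_{e,j}\le\alpha$. Now \eqref{eq:De} has one power term for each $j$. Apply the first inequality of \eqref{eq:power} to each of them with the same $M$, and sum over $j$ before applying the second. In \eqref{eq:startup}, use the index $j$ that minimizes $(\sigma_e/\xi_{e,j})^{1/\alpha_{e,j}}$. This gives Theorem~\ref{thm:main} with $q$ replaced by $\max_e\min_j(\sigma_e/\xi_{e,j})^{1/\alpha_{e,j}}$, which implies~\cite[Theorem~3]{NW20}.

\section{Discounting the Start-up Costs}\label{sec:sharp}
Let $r$ be as in Theorem~\ref{thm:sharp}; the upper bound on $r$ stated there follows from $\e^x-1\ge x$. By definition $(1+1/r)^\alpha=1+1/\tau$, so $r\ge\tau\ge1$ and
\[
\delta:=\frac{1+\tau}{1+r}\in(0,1].
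\]
The algorithm is greedy, run with each $\sigma_e$ replaced by $\delta\sigma_e$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Define $A_e$, $O_e$ and $D_e$ as in \S\ref{sec:greedy}, using the new prices. The quantities $f_e$, $q$, \alg and \opt, and the optimal solution, still refer to the original costs. Let $g_e(x):=\xi_ex^{\alpha_e}$, and write $\alg=S+H$ with $S:=\sum_{e:A_e>0}\sigma_e$ and $H:=\sum_eg_e(A_e)$. The prices paid now telescope to $\delta S+H$, so as in \eqref{eq:greedy},
\begin{equation}\label{eq:greedy2}
\delta S+H\le\tau\sum_{e:\,O_e>0}D_e.
\end{equation}

Fix $e$ with $O_e>0$, and consider a request $i$ with $e\in p_i^*$. The slope of a chord of the convex function $g_e$ is non-decreasing in both endpoints. So its slope on $[\ell_e,\ell_e+w_{i,e}]$ is at most its slope on $[A_e,A_e+O_e]$. Multiplying by $w_{i,e}$, adding the start-up part and summing over these requests, we obtain
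\begin{equation}\label{eq:De2}
D_e\le\delta\sigma_eO_e+g_e(A_e+O_e)-g_e(A_e).
\end{equation}
Next, $A_e+O_e=(1+1/r)z$ for the convex combination $z:=\frac{r}{1+r}\cdot A_e+\frac1{1+r}\cdot rO_e$. Therefore
\begin{equation}\label{eq:power2}
\tau\, g_e(A_e+O_e)\le(1+\tau)\,g_e(z)\le(1+\tau-\delta)\,g_e(A_e)+\delta r^\alpha g_e(O_e).
\end{equation}
Both inequalities in \eqref{eq:power2} use $g_e(tx)\le t^\alpha g_e(x)$ for $t\ge1$. The first also uses the choice of $r$, and the second uses convexity and the choice of $\delta$. Combining \eqref{eq:De2}, \eqref{eq:power2} and \eqref{eq:startup},
\[
\tau D_e\le(1-\delta)\,g_e(A_e)+\delta\,(q\tau+r^\alpha)\,f_e(O_e).
\]
Since $\delta\le1$, inequality \eqref{eq:greedy2} now gives $\delta S+H\le(1-\delta)H+\delta(q\tau+r^\alpha)\opt$. Hence $\alg=S+H\le(q\tau+r^\alpha)\cdot\opt$.
\end{proof}

\end{document}
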